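\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\Mtr}{\cM_{\rm tr}}
\newcommand{\Mch}{\cM_{\rm ch}}
\newcommand{\Pt}{P_{\rm top}}
\newcommand{\lPt}{\underline{P}_{\rm top}}
\newcommand{\rv}{{\rm rv}}
\newcommand{\supp}{\operatorname{supp}}

\title{Localized pressure without ergodic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

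\begin{abstract}
We determine the localized topological pressure of Kucherenko and Wolf for every continuous map of a finite graph, in particular of an interval, and for every map with the shadowing property. Nothing is assumed about the continuous potentials, the rotation vector, the entropy map or transitivity. The answer is a variational principle over the invariant measures whose support can be visited, with arbitrary precision, by a single orbit. For general systems this formula is an upper bound, and graphs are the only Peano continua on which it is exact for all maps. When orbits are replaced by pseudo-orbits, we obtain an exact localized variational principle for every continuous map of a compact metric space.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The variational principle computes the weighted growth rate of orbit segments from the entropies of invariant measures. Multifractal analysis and large deviations call for a finer count, in which only segments with prescribed Birkhoff averages are kept. Kucherenko and Wolf \cite{KW} called the resulting rate the localized topological pressure. They proved a variational principle for it, provided that the measure-theoretic side is continuous and is approximated by ergodic measures. Their examples, which are maps of subsets of the real line, show that neither hypothesis can simply be dropped.

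Related formulas are known under specification-type properties \cite{PS,TV} and under uniqueness of equilibrium states for a large space of potentials \cite{C}. Buzzi, Kloeckner and Leplaideur \cite{BKL} proved a variational principle for the nonlinear pressure under an abundance of ergodic measures. Without this assumption they bound the pressure between a supremum over the ergodic measures and a supremum over all invariant measures.

Our subject is the value of the localized pressure when these two bounds differ. An orbit may follow several ergodic measures in turn, and one has to decide which combinations occur and how much entropy they carry. We show that in dimension one a purely topological condition on the support decides the first question, and that no entropy is lost.

\subsection{Basic definitions and statement of the results}
Throughout, $f:X\to X$ is a continuous map of a compact metric space $(X,d)$, and $\varphi:X\to\bR$ and $\Phi:X\to\bR^m$ are continuous. We write $S_n$ for Birkhoff sums and $D(w,r)$ for open Euclidean balls, and we put $\log0=\sup\emptyset=-\infty$. A set is $(n,\epsilon)$-separated if any two of its points satisfy $d(f^jx,f^jy)\ge\epsilon$ for some $0\le j<n$. Let $N_\varphi(n,\epsilon,w,r)$ be the supremum of $\sum_{x\in F}e^{S_n\varphi(x)}$ over the $(n,\epsilon)$-separated sets $F$ on which $\frac1nS_n\Phi\in D(w,r)$. The \emph{localized topological pressure} is
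\begin{equation}\label{defP}
\Pt(w)=\Pt(\varphi,\Phi,w)=\lim_{r\to0}\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log N_\varphi(n,\epsilon,w,r).
\end{equation}
Replacing $\limsup$ by $\liminf$ defines $\lPt(w)$.

Let $\cM$ and $\cM_E$ be the sets of invariant and of ergodic probability measures, and let $\rv(\mu)=\int\Phi\,d\mu$. For $\mathcal N\subset\cM$ we set
\[
P(\mathcal N,w)=\lim_{r\to0}\ \sup\Big\{h_\mu(f)+\int\varphi\,d\mu:\ \mu\in\mathcal N,\ \rv(\mu)\in D(w,r)\Big\}.
\]
The localized measure-theoretic pressure $P_{\rm m}(w)$ of \cite{KW} is the supremum of $h_\mu(f)+\int\varphi\,d\mu$ over all $\mu\in\cM$ with $\rv(\mu)=w$.

We call $\mu\in\cM$ \emph{traceable} if, given finitely many open sets of positive $\mu$-measure, some forward orbit meets all of them. This depends only on $\supp\mu$, and nothing is asked about the time that the orbit spends in these sets. The set $\Mtr$ of traceable measures contains $\cM_E$ and is compact, but it need not be convex.

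A \emph{graph} is a compact metric space homeomorphic to a finite complex of dimension at most one, connected or not. A \emph{$\delta$-chain} is a finite sequence $(x_j)$ with $d(fx_j,x_{j+1})\le\delta$. The map $f$ has the \emph{shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that every $\delta$-chain satisfies $d(f^jx,x_j)<\epsilon$ for some $x$ and all $j$. Our main result is the following (see Theorems \ref{bounds} and \ref{graphs} and Corollary \ref{shadow}).

\begin{thmA}
Let $f$, $\varphi$, $\Phi$ be continuous and let $w\in\bR^m$. Then
\begin{equation}\label{sandwich}
P(\cM_E,w)\le\lPt(w)\le\Pt(w)\le P(\Mtr,w).
\end{equation}
If $X$ is a graph, or if $f$ has the shadowing property, then
\begin{equation}\label{VP}
\lPt(w)=\Pt(w)=P(\Mtr,w).
\end{equation}
\end{thmA}

The continuity and approximation hypotheses of \cite[Theorem A]{KW} give $P(\cM,w)=P_{\rm m}(w)\le P(\cM_E,w)$. So \eqref{sandwich} contains that theorem, without its assumption that $X$ is a Besicovitch space. The lower bound in \eqref{sandwich} is essentially in \cite{BKL}. The main new assertion is \eqref{VP}, which needs neither hypothesis and allows infinite entropy. It also yields an exact formula for the nonlinear pressure of these systems (Corollary \ref{conseq}).

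One would like \eqref{VP} to hold for all systems. This is false, and among Peano continua (compact, connected, locally connected metric spaces) Theorem A covers every space for which it is true (see Theorem \ref{peano}).

\begin{thmB}
Let $X$ be a Peano continuum. The identity $\Pt(w)=P(\Mtr,w)$ holds for all continuous $f:X\to X$ and all $\varphi$, $\Phi$, $w$ if and only if $X$ is a graph.
\end{thmB}

Nor does another choice of measures rescue the general case. Example \ref{exshift} gives subshifts with the same invariant measures, all of them limits of empirical measures, and with different localized pressures.

The obstruction disappears if we count pseudo-orbits. Define $N^\delta_\varphi(n,\epsilon,w,r)$ like $N_\varphi(n,\epsilon,w,r)$, with $\delta$-chains $(x_0,\dots,x_{n-1})$ in place of orbit segments, and put
\[
P_{\rm ch}(w)=\lim_{r\to0}\lim_{\epsilon\to0}\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log N^\delta_\varphi(n,\epsilon,w,r).
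\]
Write $x\preceq y$ if $x=y$ or if for every $\delta>0$ some $\delta$-chain leads from $x$ to $y$. Let $\Mch$ consist of those $\mu\in\cM$ for which any two points of $\supp\mu$ are comparable under $\preceq$. We then have the following result (see Theorem \ref{chains}).

\begin{thmC}
For every continuous map of a compact metric space and all $\varphi$, $\Phi$, $w$ we have $P_{\rm ch}(w)=P(\Mch,w)$.
\end{thmC}

Several ideas come from earlier work. That only linearly ordered irreducible pieces can be combined is known from large deviations for reducible Markov chains; see Daures \cite{D1,D2}. Takahasi and Tsujii \cite{TT} follow transitions between renormalization levels to obtain large deviations for Lebesgue measure under $S$-unimodal maps. Without localization, pseudo-orbits give the usual entropy \cite{BS}; see \cite{CL} for recent results on pressure. For transitive graph maps Blokh's specification theorems are available (see \cite{Bl} and its references), so our contribution concerns the non-transitive case. The dichotomy in Proposition \ref{nonatomic} is modelled on his spectral decomposition, and its horseshoes are in the spirit of \cite{Ka,LM}. One-sided covering arguments like those in Section \ref{secper} were used for $\omega$-limit sets in \cite{BBHS}. Our proofs do not rely on these results.

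Section 2 collects the counting estimates. Section 3 contains the general bounds, Theorem C and the case of shadowing. We treat graph maps in Section 4 and prove Theorem B in Section 5.

\section{Preliminaries}

Put $\Psi=(\varphi,\Phi)$, $\Psi(\nu)=\int\Psi\,d\nu$ and $\Delta_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}$. If $\mu_k\to\mu$ weak$^*$ and $U$ is open with $\mu(U)>0$, then $\mu_k(U)>0$ for large $k$. Hence $\Mtr$ is closed, and every invariant limit of empirical measures $\Delta_{n_k}(x_k)$ is traceable.

If for each $\delta>0$ some $\delta$-chain passes within $\delta$ of both $x$ and $y$, then $x$ and $y$ are comparable under $\preceq$. Indeed, the visits occur in the same order along a sequence $\delta\to0$, and $f$ is uniformly continuous. In particular $\Mtr\subset\Mch$.

The first lemma is a localized form of Misiurewicz's argument; compare \cite{PS}.

\begin{lemma}\label{upper}
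Let $\cE$ be a continuous function on the Borel probability measures of $X$. Let $n_k\to\infty$, and let $F_k$ be $(n_k,\epsilon)$-separated sets with
\[
\frac1{n_k}\log\sum_{x\in F_k}e^{n_k\cE(\Delta_{n_k}(x))}\to P\in\bR .
\]
Then some sequence $\Delta_{n_k}(x_k)$, $x_k\in F_k$, accumulates at a measure $\mu\in\cM$ with $h_\mu(f)+\cE(\mu)\ge P$.
\end{lemma}

\begin{proof}
Split the space of probability measures into $N_j$ sets of diameter less than $1/j$. After passing to a subsequence we have $n_j\ge j\log N_j$. The points of $F_j$ whose empirical measures lie in a suitable one of these sets form a set $F_j'$ that carries at least $1/N_j$ of the sum. Along a further subsequence the empirical measures of the points of $F'_j$ converge uniformly to one measure $\mu$. Thus $\frac1{n_j}\log|F_j'|\to P-\cE(\mu)$, and the averages of $\Delta_{n_j}(x)$ over $x\in F_j'$ tend to $\mu$. By the proof of \cite[Theorem 8.6]{W}, such a limit is invariant and satisfies $h_\mu(f)\ge\lim\frac1{n_j}\log|F_j'|$.
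\end{proof}

Lower bounds will be reduced to finitely many ergodic measures.

\begin{lemma}\label{finite}
Let $\mu\in\cM$, $\rv(\mu)\in D(w,r)$ and $P<h_\mu(f)+\int\varphi\,d\mu$. There are $\nu_1,\dots,\nu_p\in\cM_E$ supported in $\supp\mu$ with distinct vectors $\Psi(\nu_i)$, weights $t_i>0$ with sum $1$, and real numbers $a_i<h_{\nu_i}(f)$ such that
\[
\sum t_i\,\rv(\nu_i)\in D(w,r),\qquad \sum t_i\Big(a_i+\int\varphi\,d\nu_i\Big)>P.
\]
\end{lemma}

\begin{proof}
The entropy of $\mu$ is the integral of the entropies of its ergodic components \cite[Theorem 8.4]{W}. For large $M$, approximate the integral of the bounded function $\nu\mapsto(\min\{h_\nu(f),M\},\Psi(\nu))$ by a finite convex combination of its values. Among components with the same $\Psi(\nu)$, keep one of largest entropy and give it their total weight.
\end{proof}

With these data, consider families of orbit segments or chains of length $T$ such that
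\begin{equation}\label{goal}
\begin{gathered}
\text{the family has at least $\exp\big(T\textstyle\sum t_ia_i-O(1)\big)$ members, and}\\
\text{their $\Psi$-averages lie within $5\eta$ of $\textstyle\sum t_i\Psi(\nu_i)$.}
\end{gathered}
\end{equation}
If $\eta$ is small and $T$ is large, their $\Phi$-averages lie in $D(w,r)$ and their total weight is at least $e^{TP}$. Our task will be to construct separated families of this kind.

Given $\nu\in\cM_E$, numbers $\eta,\gamma>0$ and a Borel set $Q$, call $y$ \emph{$n$-typical} if $|\frac1nS_n\Psi(y)-\Psi(\nu)|<\eta$ and $f^jy\notin Q$ for fewer than $\gamma n$ indices $j<n$. The element of a partition $\xi$ that contains $x$ is denoted by $\xi(x)$. The next two lemmas are versions of Katok's entropy estimate \cite{Ka}.

\begin{lemma}\label{typical}
Let $\xi$ be a finite Borel partition and $\beta>0$. Suppose that $\nu(Q)>1-\gamma$ and $a+\gamma\log|\xi|<h_\nu(f,\xi)$. For all large $n$, every Borel set $B$ with $\nu(B)\ge\beta$ contains $n$-typical points $y_1,\dots,y_N$, with $N\ge e^{na}$, such that for $k<l$ there is $j<n$ with $f^jy_k\in Q$ and $f^jy_l\notin\xi(f^jy_k)$.
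\end{lemma}

\begin{proof}
Take $a+\gamma\log|\xi|<h<h_\nu(f,\xi)$. Consider the $n$-typical points of $B$ whose element of $\bigvee_{j<n}f^{-j}\xi$ has measure at most $e^{-nh}$. By the Birkhoff and Shannon--McMillan--Breiman theorems they have measure at least $\beta/2$ for large $n$. Choose one of them, $y_1$, and discard all $y$ such that $f^jy\in\xi(f^jy_1)$ whenever $j<n$ and $f^jy_1\in Q$. Choose $y_2$ among the remaining points, and continue. Each step discards measure at most $|\xi|^{\gamma n}e^{-nh}$, so for large $n$ there are at least $e^{na}$ steps.
\end{proof}

\begin{lemma}\label{katok}
Let $\nu\in\cM_E$ and $a<h_\nu(f)$. There is $\epsilon>0$ with the following property. For all $\eta,\beta>0$ and all large $n$, every Borel set of measure at least $\beta$ contains an $(n,\epsilon)$-separated set of at least $e^{na}$ points on which $|\frac1nS_n\Psi-\Psi(\nu)|<\eta$.
\end{lemma}

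\begin{proof}
Choose $\xi$ with boundaries of measure zero and $h_\nu(f,\xi)>a$, and then a small $\gamma$. For small $\epsilon$, Lemma \ref{typical} applies to the set $Q$ of points $x$ whose open $\epsilon$-ball lies in $\xi(x)$.
\end{proof}

We also use that, for $\nu\in\cM_E$ and any Borel set $V$, the ergodic theorem gives
\begin{equation}\label{return}
\nu(V\cap f^{-n}V)\ge\tfrac12\nu(V)^2\quad\text{for infinitely many }n.
\end{equation}

\section{Localized pressure}

We begin by showing that invariant measures do not determine the localized pressure of a general system.

\begin{example}\label{exshift}
Let $\Sigma=\{0,1\}^\bN$. Fix $y^*\in\Sigma$ whose empirical measures accumulate at every invariant measure of $\Sigma$. Such a point is obtained by concatenating ever longer pieces of periodic orbits. For $\theta\in[0,\log2]$ let $\Sigma_\theta\subset\Sigma$ be a subshift of entropy $\theta$. Then
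\[
X_\theta=\Sigma\cup\{2^\infty\}\cup\big\{2^ky:\ k\ge1,\ y\in\Sigma_\theta\cup\{y^*\}\big\}
\]
is a subshift of $\{0,1,2\}^\bN$, where $2^k$ denotes $k$ copies of the symbol $2$. For every $\theta$ the invariant measures are the convex combinations of $\delta_{2^\infty}$ with invariant measures of $\Sigma$. Each of them is a limit of empirical measures of the points $2^ky^*$.

Let $\varphi=0$ and let $\Phi$ be the indicator of the cylinder $[2]$. For $1\le k\le n$ there are $e^{\theta(n-k)+o(n)}$ words of length $n$ with exactly $k$ symbols $2$. Hence, for $0<w<1$,
\[
\Pt(w)=(1-w)\theta,\qquad P(\Mtr,w)=P_{\rm m}(w)=(1-w)\log2 .
\]
\end{example}

\begin{theorem}\label{bounds}
The inequalities \eqref{sandwich} hold for every continuous map of a compact metric space.
\end{theorem}

\begin{proof}
The first inequality follows from Lemma \ref{katok}, applied to the set $X$. For the last, fix $r$ and $\epsilon$ such that the $\limsup$ in \eqref{defP} is a number $P>-\infty$. Apply Lemma \ref{upper} with $\cE(\nu)=\int\varphi\,d\nu$ to sets that realize this rate. The resulting measure $\mu$ is traceable, $\rv(\mu)\in D(w,2r)$, and $h_\mu(f)+\int\varphi\,d\mu\ge P$. Now let $\epsilon\to0$ and then $r\to0$.
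\end{proof}

\begin{theorem}\label{chains}
We always have $P_{\rm ch}(w)=P(\Mch,w)$. The same holds with $\liminf$ in the definition of $P_{\rm ch}$.
\end{theorem}

\begin{proof}
Fix $r$ and $\epsilon$, and suppose that $P=\lim_{\delta}\limsup_n\frac1n\log N_\varphi^\delta(n,\epsilon,w,r)$ is not $-\infty$. Choose $\delta_k\to0$, $n_k\to\infty$ and separated families of $\delta_k$-chains of length $n_k$ that realize the rate $P$. Continue each chain by the orbit of its last point. We obtain $(n_k,\epsilon)$-separated sets for the shift on the space of sequences $(x_j)_{j\ge0}$ in $X$, with the metric $\sup_j2^{-j}d(x_j,y_j)$.

Apply Lemma \ref{upper} to this shift, with $\cE$ the integral of $\varphi(x_0)$. The resulting measure gives integral zero to $d(fx_0,x_1)$. It is therefore carried by the true orbits, on which the shift is conjugate to $f$. Its projection $\mu\in\cM$ satisfies $h_\mu(f)+\int\varphi\,d\mu\ge P$ and $\rv(\mu)\in D(w,2r)$. Since $\mu$ is a limit of empirical measures of $\delta_k$-chains, $\mu\in\Mch$. This proves $P_{\rm ch}(w)\le P(\Mch,w)$.

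Conversely, apply Lemma \ref{finite} to $\mu\in\Mch$ and fix a small $\eta$. Take $\epsilon$ from Lemma \ref{katok}, valid for all pairs $(\nu_i,a_i)$. Pick $z_i\in\supp\nu_i$, and relabel so that $z_1\preceq\dots\preceq z_p$. Given $\delta>0$, let $V_i$ be an open neighborhood of $z_i$ of diameter less than $\delta/2$. Fix a $\delta/2$-chain from each $z_i$ to $z_{i+1}$, and let $L$ be their total length. By \eqref{return} and Lemma \ref{katok} there are $s_i$ and an $(s_i,\epsilon)$-separated set $\Gamma_i\subset V_i\cap f^{-s_i}V_i$ of at least $e^{s_ia_i}$ points with $\Psi$-averages within $\eta$ of $\Psi(\nu_i)$.

For $i=1,\dots,p$ in turn, concatenate $\lfloor t_i(T-L)/s_i\rfloor$ orbit segments of length $s_i$ that start at arbitrary points of $\Gamma_i$. Between consecutive values of $i$ insert the fixed chain, without its last point. Complete the result to length $T$ by a true orbit. These $\delta$-chains are $\epsilon$-separated and satisfy \eqref{goal} for all large $T$. Since $\epsilon$ does not depend on $\delta$, the lower bound follows.
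\end{proof}

\begin{corollary}\label{shadow}
If $f$ has the shadowing property, then \eqref{VP} holds.
\end{corollary}

\begin{proof}
Given $\epsilon$ and $\eta<r$, choose $\epsilon'<\epsilon/3$ such that $|\Psi(x)-\Psi(y)|<\eta$ whenever $d(x,y)<\epsilon'$. For small $\delta$ every $\delta$-chain is $\epsilon'$-shadowed, so
\[
N_\varphi(n,\epsilon/3,w,2r)\ge e^{-n\eta}N^\delta_\varphi(n,\epsilon,w,r).
\]
Theorem \ref{chains} now gives $\lPt(w)\ge P(\Mch,w)\ge P(\Mtr,w)$, and Theorem \ref{bounds} gives the opposite bound.
\end{proof}

\section{Graph maps}

In this section $X$ is a graph. By an \emph{interval} we mean a non-degenerate interval in an open edge. A connected set meets each open edge in at most two connected pieces. Consequently, a set with finitely many components has finite boundary, and in particular it is Borel.

For $K\subset X$ put
\[
E_n(K)=\bigcup_{j=0}^nf^j(K),\qquad E(K)=\bigcup_{n\ge0}E_n(K).
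\]
We say that $K$ \emph{reaches} a set $Y$ if $Y\subset E_n(K)$ for some $n$. A continuum $K$ is a \emph{block} for $(\nu,a,\eta)$ if there are $s\ge1$ and pairwise disjoint compact sets $C_1,\dots,C_N\subset K$, with $N\ge e^{sa}$, such that
\[
f^s(C_k)\supset K\quad\text{and}\quad \big|\tfrac1sS_s\Psi-\Psi(\nu)\big|<4\eta\ \text{ on }C_k\qquad(1\le k\le N).
\]
An orbit can stay in a block for any prescribed number of rounds and then arrive at any point that the block reaches. We will convert traceability into a sequence of blocks, each of which reaches the next. An ergodic measure is either non-atomic or carried by a periodic orbit, and we treat the two cases separately.

\subsection{Non-atomic measures}

\begin{proposition}\label{nonatomic}
Let $\nu\in\cM_E$ be non-atomic, $a<h_\nu(f)$ and $\eta>0$. There is a compact interval $K$ with $\nu(K)>0$ that has one of the following properties.
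\begin{enumerate}
\item[(a)] Every $\nu'\in\cM$ carried by $\overline{E(K)}$ satisfies $|\Psi(\nu')-\Psi(\nu)|\le3\eta$.
\item[(b)] $K$ is a block for $(\nu,a,\eta)$, and every connected set of positive $\nu$-measure has an iterate that contains $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By invariance, $\nu(fC)\ge\nu(C)$ for every connected set $C$. For each $b>0$ there is a finite family $\cJ_b$ of intervals of positive measure such that every connected set of measure at least $b$ contains one of them. To get it, cut the edges into intervals of sufficiently small measure.

Fix $a<a'<h_\nu(f)$. Take a partition $\xi$ into finitely many points and open intervals, so fine that $h_\nu(f,\xi)>a'$ and $\Psi$ oscillates by less than $\eta$ on each element. Choose $\gamma,c>0$ with
\[
a'+\gamma\log|\xi|<h_\nu(f,\xi),\qquad 2\gamma\|\Psi\|_\infty<\eta,\qquad 2c|\xi|<\gamma .
\]
Let $Q$ be the set of points $x$ that divide the interval $\xi(x)$ into two parts of measure greater than $c$. Then $\nu(Q)>1-\gamma$. A connected set of measure at most $c$ that contains $x\in Q$ lies in $\xi(x)$. This gives the following statement.

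\smallskip
$(*)$ \emph{Let $C$ be connected with $\nu(f^nC)\le c$, and let $y\in C$ be $n$-typical. Then $f^jC\subset\xi(f^jy)$ whenever $j<n$ and $f^jy\in Q$. Consequently $|\frac1nS_n\Psi-\Psi(\nu)|<3\eta$ on $C$.}
\smallskip

Suppose first that some compact interval $K$ with $b=\nu(K)>0$ has $\nu(f^jK)\le c$ for all $j$. Take $n$ so large that each member of $\cJ_b$ contains an $n$-typical point. Every set $f^jK$ contains a member of $\cJ_b$, so $(*)$ applies to it. Thus $|\frac1nS_n\Psi-\Psi(\nu)|\le3\eta$ on $\overline{E(K)}$, and integration gives (a).

Otherwise every connected set of positive measure has an iterate of measure greater than $c$, and this iterate contains some $J\in\cJ_c$. For each $J\in\cJ_c$ the set $E(J)$ has full measure by ergodicity. The sets $f^nJ$ have finite boundary, so their interiors also cover a set of full measure. Hence there is a point of $\supp\nu$, not a vertex, that is interior to some iterate of each $J\in\cJ_c$. A small compact interval $K$ around this point has the second property in (b).

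To see that $K$ is a block, choose a compact interval $V\subset K$ with $0<\nu(V)\le c$ such that $K\setminus V$ has two components, both of measure greater than $\nu(V)$. Divide $V$ into three consecutive intervals $V^-,V^0,V^+$ of positive measure, and fix $\ell_\pm$ with $f^{\ell_\pm}(V^\pm)\supset K$. By \eqref{return}, for arbitrarily large $n$ Lemma \ref{typical} yields points $y_1,\dots,y_N\in V^0\cap f^{-n}V^0$ with $N\ge e^{na'}$.

Let $C_k$ be the component of $f^{-n}V$ that contains $y_k$. By $(*)$ we have $y_l\notin C_k$ for $l>k$, so the sets $C_k$ are disjoint. Since $\nu(C_k)\le\nu(V)$, the set $C_k$ omits a point of each component of $K\setminus V$. It is therefore a compact interval inside $K$, and by maximality $f^n$ sends its endpoints to endpoints of $V$. As $f^ny_k\in V^0$, the image $f^nC_k$ contains $V^-$ or $V^+$. The same sign occurs for at least $N/2$ indices. Keep these indices, and put $s=n+\ell_\pm$ for that sign. For large $n$ we have $N/2\ge e^{sa}$, and $(*)$ gives the bound on the averages.
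\end{proof}

\subsection{Periodic orbits}\label{secper}
A \emph{star} at $z$ is a closed neighborhood of $z$ that consists of finitely many arcs, its \emph{legs}, meeting only at their common endpoint $z$. A \emph{side} $\sigma$ at $z$ is the germ of a leg. We parametrize the leg so that $z$ corresponds to $0$, and write $\sigma(\epsilon)$ for the part $(0,\epsilon]$. We say that $f$ maps a side $\sigma$ \emph{into} a side $\tau$ if for each $\epsilon'$ there is $\epsilon$ with $f(\sigma(\epsilon))\subset\tau(\epsilon')$.

Let $K$ be a continuum with $K\subset f^s(K)$, and abbreviate $E_n=E_n(K)$ and $E=E(K)$. For $n\ge s$ we have $E_n=\bigcup_{n-s<j\le n}f^j(K)$ and $f(E_n)=E_{n+1}$. Thus $E_n$ and $E$ have at most $s$ components, and $f(E)=E$. Call a side $\sigma$ an \emph{end} if $\sigma(\epsilon)$ meets $E\setminus E_n$ for all $\epsilon$ and $n$. Since $E$ has finite boundary, if $\sigma$ is not an end and $\epsilon$ is small, then $\sigma(\epsilon)$ is either disjoint from $E$ or reached by $K$.

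\begin{lemma}\label{ends}
\begin{enumerate}
\item[(i)] There are finitely many ends. For each $\epsilon$ and all large $n$, the sets $\sigma(\epsilon)$, with $\sigma$ an end, cover $E\setminus E_n$.
\item[(ii)] Let $\sigma$ be an end. For small $\epsilon$, every compact subset of $\sigma(\epsilon)$ is reached by $K$. For each $n$ there is $\epsilon$ with $\sigma(\epsilon)\cap E_n=\emptyset$.
\item[(iii)] Some iterate of $f$ maps every end into itself.
\item[(iv)] If $g=f^{s'}$ is such an iterate and $\sigma$ is an end, then there is no $\epsilon$ such that $g(y)>y$ for all $y\in\sigma(\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that an open edge contains base points $z_1<\dots<z_{2s+2}$ of ends, and surround them by disjoint intervals. For large $n$, the set $E_n$ meets each of these intervals and contains none of them. Points omitted from the odd-numbered intervals separate the even-numbered intervals from each other in $X$. Then $E_n$ has at least $s+1$ components, which is impossible. So there are finitely many ends. Any sequence $y_n\in E\setminus E_n$ takes each value only finitely often. It therefore has a subsequence that converges along one side, and this side is an end. This gives the second assertion.

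(ii) Since $E$ and $E_n$ have finite boundary, a short $\sigma(\epsilon)$ is contained in $E$ and disjoint from $E_n$. Take $\epsilon$ so small that $\sigma(\epsilon)\subset E$ and the sets $\tau(\epsilon)$, with $\tau$ an end, are disjoint. A compact subset of $\sigma(\epsilon)$ misses all $\tau(\epsilon')$ for small $\epsilon'$, so it is reached by (i).

(iii) Let $\tau$ be an end at $z$. Choose $y_n\in E\setminus E_{n+1}$ converging to $z$ along $\tau$, and write $y_n=f(x_n)$ with $x_n\in E\setminus E_n$. A subsequence of $(x_n)$ converges along an end $\sigma$. Take $\epsilon$ as in (ii) and so small that $f(\sigma(\epsilon))$ lies in a star at $z$.

If $f(x)=z$ for some $x\in\sigma(\epsilon)$, then the image of the compact arc from $x$ to some $x_n\in\sigma(\epsilon)$ contains the segment from $z$ to $y_n$. This segment would be reached, although $\tau$ is an end. So the connected set $f(\sigma(\epsilon))$ avoids $z$, and $f$ maps $\sigma$ into $\tau$. Every end is thus the image of an end. As there are finitely many, $f$ permutes them.

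(iv) Suppose that $g(y)>y$ on $\sigma(\epsilon)$. Decreasing $\epsilon$, we may assume that $\sigma(\epsilon)\subset E$ and that $g(\tau(\epsilon))$ misses $\sigma(\epsilon)$ for every other end $\tau$. Take $n\ge s$ as in (i), and $\epsilon'<\epsilon$ with $\sigma(\epsilon')\cap E_{n+s'}=\emptyset$. A point of $E\setminus\sigma(\epsilon')$ lies in $E_n$, in another $\tau(\epsilon)$, or in $\sigma(\epsilon)\setminus\sigma(\epsilon')$. In each case its image under $g$ lies in $E\setminus\sigma(\epsilon')$. This set contains $E_n$, so it contains $\bigcup_jg^j(E_n)=E$, a contradiction.
\end{proof}

\begin{proposition}\label{periodic}
Let $K$ be a continuum with $K\subset f^s(K)$ for some $s\ge1$, or let $K=X$. Let $q$ be a periodic point and $U$ a neighborhood of its orbit. Suppose that $y_k\in E(K)$, $y_k\to q$, and that the orbit of each $y_k$ leaves $U$. Then there are a continuum $K'$ reached by $K$ and a multiple $s'$ of the period of $q$ such that
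\begin{enumerate}
\item[(i)] $K'\subset f^{s'}(K')$, and $f^j(K')\subset U$ for $0\le j<s'$;
\item[(ii)] for infinitely many $k$, the orbit of $y_k$ meets $K'$ before it first leaves $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $K=X$, every side is reached and there are no ends. In all cases we can choose $g=f^{s'}$ that fixes $q$ and maps every end into itself. Take stars $S\subset S^+$ at $q$ with $g(S)\subset S^+$ and $f^j(S^+)\subset U$ for $0\le j<s'$. We choose them so small that each leg of $S^+$, with $q$ removed, is of one of three types:
\begin{itemize}
\item it is disjoint from $E(K)$;
\item it is reached by $K$;
\item it belongs to an end, its compact subsets are reached, and $g$ maps its intersection with $S$ into it.
\end{itemize}
The $g$-orbit of $y_k$ leaves $S$. Let $T_k$ be its first exit time. For large $k$ we have $T_k\ge1$, and the $f$-orbit of $y_k$ stays in $U$ up to time $s'T_k$. Passing to a subsequence, we may assume that all $y_k$ lie on one leg.

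Suppose that this leg belongs to an end, and write its intersection with $S\setminus\{q\}$ as $(0,u]$. We cannot have $g(y)<y$ for all small $y$, because the points $y_k$ escape. By Lemma \ref{ends}(iv) we cannot have $g(y)>y$ for all small $y$. Hence $g$ has fixed points arbitrarily close to $0$. Choose one, $q'\in(0,u)$, with $g((0,q'])\subset(0,u]$. The point $v_k=g^{T_k-1}y_k$ lies in $(0,u]$ and $g(v_k)>u$, so $v_k\in K'=[q',u]$. Moreover $g(K')\supset[q',g(v_k)]\supset K'$, as required.

Now suppose that the leg is reached. Write $[q,x]$ for segments in $S^+$. By connectedness,
\begin{equation}\label{hull}
g([q,x])\supset[q,g(x)]\qquad(x\in S).
\end{equation}
Thus $[q,g^jy_k]$ is reached for $j\le T_k$, and so all these segments lie on legs of the second type.

Let $e$ be the number of legs. Choose stars $S_0\subset\dots\subset S_e=S$ at $q$ with $g(S_i)\subset S_{i+1}$, and put $S_{e+1}=S^+$. For large $k$ we have $y_k\in S_0$. The first exit of its $g$-orbit from $S_i$ then occurs at a point of $S_{i+1}\setminus S_i$, and two of these $e+1$ points lie on the same leg. So there are $i_k<j_k\le T_k$ with $g^{i_k}y_k\in[q,g^{j_k}y_k]$. By \eqref{hull} the set
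\[
H_k=\bigcup_{i_k\le j\le T_k}[q,g^jy_k]
\]
satisfies $H_k\subset g(H_k)$. Let $K'$ be the closure of the union of these sets $H_k$. It is a continuum in $S^+$, it is reached by $K$, it satisfies $K'\subset g(K')$, and it contains the points $g^{T_k}y_k$.
\end{proof}

\subsection{The variational principle}

\begin{theorem}\label{graphs}
If $X$ is a graph, then \eqref{VP} holds for every continuous map $f:X\to X$.
\end{theorem}

\begin{proof}
By Theorem \ref{bounds} only the lower bound is needed. Apply Lemma \ref{finite} to $\mu\in\Mtr$. Fix a small $\eta>0$ with $3\eta<|\Psi(\nu_i)-\Psi(\nu_j)|$ for $i\ne j$. It suffices to find $\epsilon>0$ and, for all large $T$, a $(T,\epsilon)$-separated set satisfying \eqref{goal}.

If $\nu_i$ is non-atomic, let $K_i$ be the interval given by Proposition \ref{nonatomic} for $(\nu_i,a_i,\eta)$. Choose a point $z_i\in\supp\nu_i$ in the interior of $K_i$ that is generic for $\nu_i$. If $\nu_i$ is periodic, let $z_i$ be a point of its orbit. Since $\mu$ is traceable, for each $k$ some orbit passes within $1/k$ of all $z_i$. After passing to a subsequence and relabelling, we obtain points $y_k^i\to z_i$ such that $y_k^{i+1}$ lies on the forward orbit of $y_k^i$.

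\smallskip
\emph{Step 1: the blocks.} Put $K_0=X$. For $i=1,\dots,p-1$ we find a block $K_i$ for $(\nu_i,a_i,\eta)$ that is reached by $K_{i-1}$ and satisfies $y_k^{i+1}\in E(K_i)$ along a subsequence. At stage $i\le p$ we may assume that $y_k^i\in E(K_{i-1})$ for all $k$. The closed forward invariant set $\overline{E(K_{i-1})}$ contains $z_i$, so it carries $\nu_i$. Since $E(K_{i-1})$ has finite boundary,
\begin{equation}\label{full}
\nu_i(E(K_{i-1}))=1\quad\text{if $\nu_i$ is non-atomic.}
\end{equation}

Let $i<p$ and let $\nu_i$ be non-atomic. For large $k$ we have $y_k^i\in K_i$, and hence $y_k^{i+1}\in E(K_i)$. Thus $\overline{E(K_i)}$ carries $\nu_{i+1}$, which excludes alternative (a) of Proposition \ref{nonatomic}. So (b) holds, and $K_i$ is a block. By \eqref{full}, a component of some iterate of $K_{i-1}$ has positive $\nu_i$-measure. Therefore $K_{i-1}$ reaches $K_i$.

Let $i<p$ and let $z_i$ have period $\pi$. The point $z_{i+1}$ is generic for another measure, so it is not on the orbit of $z_i$. Choose a neighborhood $U$ of this orbit with $z_{i+1}\notin\overline U$ and
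\begin{equation}\label{near}
\big|\tfrac1\pi S_\pi\Psi-\Psi(\nu_i)\big|<\eta\quad\text{on }U.
\end{equation}
For large $k$ we have $y_k^{i+1}\notin U$, so Proposition \ref{periodic} applies to $K_{i-1}$ and the points $y_k^i$. Put $K_i=K'$. Since $a_i<0$, this is a block with $N=1$ and $C_1=K_i$. By part (ii) of the proposition, $y_k^{i+1}\in E(K_i)$ for infinitely many $k$.

\smallskip
\emph{Step 2: the last measure.} We find a set $B$ reached by $K_{p-1}$ and $\epsilon>0$ with the following property. For all large $n$, the set $B$ contains an $(n,\epsilon)$-separated set $\Gamma_n$ of at least $e^{na_p}$ points on which $|\frac1nS_n\Psi-\Psi(\nu_p)|<4\eta$.

If $\nu_p$ is non-atomic, then by \eqref{full} some $B=E_j(K_{p-1})$ has positive measure, and Lemma \ref{katok} applies. If $\nu_p$ is periodic, take $U$ as in \eqref{near}. Since $a_p<0$, it suffices that for each $n$ some point of $B$ stays in $U$ for $n$ steps. If the orbit of some $y_k^p$ never leaves $U$, let $B$ consist of this point. Otherwise let $B=K'$ from Proposition \ref{periodic}, and take repeated $f^{s'}$-preimages within $K'$.

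\smallskip
\emph{Step 3: gluing.} Let $s_i$ and $C^i_1,\dots,C^i_{N_i}$ be the data of the block $K_i$. Decrease $\epsilon$ so that distinct sets of the same block are at least $\epsilon$ apart. Choose $L$ such that $K_{i+1}\subset E_L(K_i)$ for $1\le i\le p-2$ and $B\subset E_L(K_{p-1})$. For large $T$ put
\[
k_i=\lfloor t_i(T-pL)/s_i\rfloor\quad(i<p),\qquad n=\lfloor t_p(T-pL)\rfloor .
\]

Select $y\in\Gamma_n$ and, for each $i<p$, a word of length $k_i$ in the symbols $1,\dots,N_i$. We construct an orbit backwards from $y$. The point $y$ has a preimage in $K_{p-1}$ of order at most $L$. Every point of $K_i$ has an $f^{s_i}$-preimage in any prescribed $C^i_j$. So we can go back $k_{p-1}$ times within $K_{p-1}$, as dictated by the last word. We then take a preimage in $K_{p-2}$ of order at most $L$, and continue until the first word is used up.

The orbit of the resulting point $x$ follows the words in turn, with transitions of length at most $L$, and then follows $y$ for $n$ steps. This accounts for at most $T$ and at least $T-O(1)$ steps. Hence
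\[
\Big|S_T\Psi(x)-T\sum t_i\Psi(\nu_i)\Big|\le4\eta T+O(1).
\]
There are at least $\exp(T\sum t_ia_i-O(1))$ selections, and a proportion of at least $(L+1)^{-p}$ of them have the same transition lengths. Two of these either visit different sets of one block at the same time, or arrive at different points of $\Gamma_n$ at the same time. The corresponding points $x$ are therefore $(T,\epsilon)$-separated and satisfy \eqref{goal}.
\end{proof}

This completes the proof of Theorem A. We record three consequences.

\begin{corollary}\label{conseq}
Suppose that $X$ is a graph or that $f$ has the shadowing property.
\begin{enumerate}
\item[(i)] An invariant measure is traceable if and only if it is the limit of a sequence $\Delta_n(x_n)$.
\item[(ii)] For every continuous function $\cE$ on the probability measures, the nonlinear pressure of \cite{BKL} is given by
\[
\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log\sup_F\sum_{x\in F}e^{n\cE(\Delta_n(x))}=\sup_{\mu\in\Mtr}\big(h_\mu(f)+\cE(\mu)\big),
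\]
where $F$ ranges over the $(n,\epsilon)$-separated sets.
\item[(iii)] Let the entropy map be upper semi-continuous. Then
\[
\Pt(w)=\max\Big\{h_\mu(f)+\int\varphi\,d\mu:\ \mu\in\Mtr,\ \rv(\mu)=w\Big\},
\]
with the value $-\infty$ if there is no such measure. Moreover, $\Pt=P_{\rm m}$ holds for all $\varphi$, $\Phi$, $w$ if and only if $\Mtr=\cM$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mu\in\Mtr$. Every weak$^*$ neighborhood of $\mu$ contains a set of the form $\{\nu:\int\Phi\,d\nu\in D(\rv(\mu),r)\}$ for some $\Phi$ and $r$. By \eqref{VP} we have $\lPt(0,\Phi,\rv(\mu))\ge h_\mu(f)$. So for each $a<h_\mu(f)$ there is $\epsilon$ such that, for all large $n$, some $(n,\epsilon)$-separated set of at least $e^{na}$ points has its empirical measures in this neighborhood. This proves the non-trivial half of (i) and the lower bound in (ii). The upper bound in (ii) follows from Lemma \ref{upper}.

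The formula in (iii) follows from \eqref{VP} and the compactness of $\Mtr$. It gives $\Pt=P_{\rm m}$ when $\Mtr=\cM$. If $\mu\notin\Mtr$, choose open sets $U_1,\dots,U_m$ of positive measure such that no orbit meets all of them. Let the $i$th coordinate of $\Phi$ vanish outside $U_i$ and have positive $\mu$-integral. Every Birkhoff average of $\Phi$ then has a zero coordinate, so $\Pt(\rv(\mu))=-\infty<P_{\rm m}(\rv(\mu))$.
\end{proof}

\begin{remarks}
(i) The limit $r\to0$ in $P(\Mtr,w)$ cannot be omitted in general. Example 2 of \cite{KW} extends to a continuous interval map with $\Pt(0)\ge\log2$ and $P_{\rm m}(0)=0$.

(ii) Theorem \ref{graphs} is not a special case of Theorem \ref{chains}. Take an increasing homeomorphism of $[0,1]$ that fixes $0,\frac12,1$ and moves all other points to the right. Then $\frac12(\delta_0+\delta_1)$ lies in $\Mch$ but not in $\Mtr$.
\end{remarks}

\section{Peano continua}

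The proof for graphs used that a set with boundedly many components has only finitely many ends. We now show that \eqref{VP} can fail as soon as there is room for infinitely many.

Consider a space $Z=B\cup\bigcup_{j\ge0}L_j$ of the following kind. The $L_j$ are arcs converging to a point $o$. Each $L_j$ meets $B$ exactly in one of its endpoints $b_j$, and the sets $L_j\setminus\{b_j\}$ are pairwise disjoint. Either $B=\{o\}$, and we call $Z$ an \emph{infinite star}; or $B$ is an arc from $b_0$ to $o$ along which the $b_j$ are strictly monotone, and we call $Z$ a \emph{comb}. In both cases $Z$ is a dendrite.

\begin{example}\label{exden}
Write the points of $L_j$ as $(j,t)$ with $t\in[0,1]$ and $(j,0)=b_j$. Put
\[
Y=B\cup\{(j,t):\ j\ge2,\ t\le1-1/j\}.
\]
We define a continuous map $g:Z\to Z$ with $g(o)=o$. In the case of a comb, $g$ collapses $[b_2,b_0]$ to $b_1$ and maps $[b_{j+1},b_j]$ homeomorphically onto $[b_j,b_{j-1}]$ for $j\ge2$, with $g(b_j)=b_{j-1}$. In both cases we set
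\[
g(j,t)=(j-1,t)\ \ (j\ge2),\qquad g(1,t)=(1,t^2),\qquad g(0,t)=(0,2t-1)\ \ (t\ge\tfrac12).
\]
On $\{(0,t):t\le\frac12\}$ let $g$ be a path from $b_1$ to $b_0$ with image $Y$. Such a path exists by the Hahn--Mazurkiewicz theorem \cite[Chapter VIII]{N}. Every orbit converges to one of the fixed points $o$, $b_1$, $p_0=(0,1)$, $p_1=(1,1)$. Hence $h_{\rm top}(g)=0$.

For $i=0,1$ let $\phi_i(i,t)=\max\{0,2t-1\}$ on $L_i$, and let $\phi_i=0$ elsewhere. Put $\varphi=\phi_0+\phi_1$ and $\Phi=\phi_0-\phi_1$. For each $j\ge2$ there are orbits that start arbitrarily close to $p_0$ and later visit $(j,1-1/j)$ and then $(1,1-1/j)$. So $\frac12(\delta_{p_0}+\delta_{p_1})$ is traceable. Since $\varphi\le1$, we get $P(\Mtr,0)=1$.

Now suppose that $S_n\phi_0(x)$ and $S_n\phi_1(x)$ are both positive. The orbit of $x$ starts in $L_0\setminus\{b_0\}$ and leaves this set for good at a point $(j,t)\in Y$ with $2\le j\le n$. It enters $L_1$ at $(1,t)$, and $k$ steps later its coordinate is $t^{2^k}\le e^{-2^k/n}$. Hence $S_n\phi_1(x)\le1+\log_2n$. For every $x$ we therefore have
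\[
S_n\varphi(x)=|S_n\Phi(x)|+2\min_iS_n\phi_i(x)\le|S_n\Phi(x)|+2+2\log_2n .
\]
It follows that $\Pt(0)\le h_{\rm top}(g)=0$, and the fixed point $b_1$ gives equality. Thus $\Pt(0)=0<1=P(\Mtr,0)$.
\end{example}

\begin{theorem}\label{peano}
Let $X$ be a Peano continuum that is not a graph. There are a continuous map $f:X\to X$ and continuous functions $\varphi,\Phi:X\to\bR$ such that $\Pt(0)=0$ and $P(\Mtr,0)=1$.
\end{theorem}

\begin{proof}
We first show that $X$ contains an infinite star or a comb. Recall that $X$ is locally arcwise connected \cite[Chapter VIII]{N}. Given $o\in X$, successively choose arcs with endpoint $o$, each meeting the previous ones only at $o$. If this can be done indefinitely, shortening the arcs produces an infinite star. Otherwise we arrive at a finite union $T_o$ to which no arc can be added.

Suppose that the latter happens for every $o$. If each $T_o$ were a neighborhood of $o$, then $X$ would be a graph by compactness. So for some $o$ there are points $x_j\to o$ outside $T_o$. Join $x_j$ to $o$ by arcs whose diameters tend to $0$. Let $L_j$ be the subarc from $x_j$ to the first point $b_j$ on $T_o$. By maximality of $T_o$ we have $b_j\ne o$, so $o\notin L_j$. Along a subsequence, the arcs $L_j$ are therefore pairwise disjoint, and the points $b_j$ converge monotonically to $o$ on one arc of $T_o$. This is a comb.

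Let $Z\subset X$ be the infinite star or comb. Dendrites are absolute retracts \cite[Chapter V]{Bo}, so there is a retraction $R:X\to Z$. Compose the map $g$ and the potentials of Example \ref{exden} with $R$. The new Birkhoff sums at $x$ are the old ones at $R(x)$, and $f=g\circ R$ has the same invariant measures as $g$. The computation in the example applies unchanged.
\end{proof}

Theorems \ref{graphs} and \ref{peano} together prove Theorem B.

\end{document}
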